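\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Parabolic Obstacle Problems.\\ The Sharp Modulus of the Positive Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal modulus of continuity of the positive time derivative in the thick and thin
parabolic obstacle problems, in every dimension $n\ge2$. It is the same for both problems and is
not of H\"older type. Under a dynamic boundary condition, in contrast, we prove H\"older
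continuity. As consequences we obtain the endpoint of the Caffarelli--Friedman estimate for the
Stefan problem and the exact order of extinction of its nonradial solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

In a parabolic obstacle problem a function $U$ diffuses freely as long as it stays above an
obstacle $\psi$. The constraint is imposed on a set $S$, which is all of $\R^n$ in the thick
problem and the hyperplane $\{x_n=0\}$ in the thin, or Signorini, problem. With
$H=\Delta-\partial_t$ and $f=-H\psi$, the difference $u=U-\psi$ satisfies
\begin{equation}\label{P}
\begin{cases}
u\ge0 &\text{for } x\in S,\\
Hu\le f &\text{everywhere},\\
Hu=f &\text{outside } \Lambda:=\{(x,t):x\in S,\ u(x,t)=0\}.
\end{cases}
\end{equation}
The time derivative may jump when the solution lands on the obstacle, as $u=\max\{-t,0\}$
shows. Athanasopoulos, Caffarelli and Milakis \cite{ACM} discovered that it does not jump when
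the solution takes off: the quasi-convexity $u_{tt}\ge-C$ implies that $u_t^+$ is continuous.
They treated the thick, the thin and the dynamic thin problem, and later nonlocal operators
\cite{ACM3}. For the thick and the dynamic problem their modulus is not specified. For the
Signorini problem a H\"older modulus is stated in \cite[Theorem 3.9]{ACM}. (Our numbering
follows the arXiv version of January 2016.)

The aim of this paper is to determine the modulus. For $r>0$ put $\ell=\max\{1,\log(1/r)\}$ and
\begin{equation}\label{omega}
\omega(r)=\begin{cases}\sqrt\ell\,e^{-2\sqrt\ell},&n=2,\\ \ell^{-2/(n-2)},&n\ge3,\end{cases}
\qquad
\eta(r)=\begin{cases}e^{-\sqrt\ell},&n=2,\\ \ell^{-1/(n-2)},&n\ge3.\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, is that every local solution of (\ref{P}), thick or thin,
satisfies
\begin{equation}\label{mainest}
|u_t^+(x,t)-u_t^+(y,\tau)|\le C(n)\big(\|u\|_{L^\infty}+\|f\|_{C^2}\big)\,
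\omega\big(|x-y|+|t-\tau|^{1/2}\big)
\end{equation}
in the interior. Nothing is assumed on the initial or lateral data, on the sign of $f$ or $u_t$,
or on the free boundary. The modulus $\omega$ is attained in both problems and in every
dimension $n\ge 2$ (Theorem \ref{example}). In particular the interior H\"older continuity
stated in \cite[Theorem 3.9]{ACM} does not hold, and (\ref{mainest}) is what replaces it.
For the dynamic problem the correction goes the other way. There we improve the continuity of
\cite[Theorem 3.15]{ACM} to H\"older continuity (Theorem \ref{dyn}). In that theorem we start
from the a priori bounds used in \cite{ACM}, and we do not find the best exponent.

Estimate (\ref{mainest}) is new already for the one-phase Stefan problem, where $S=\R^n$, $f=1$
and $u_t\ge0$ is the temperature. Caffarelli and Friedman \cite{CF} obtained the moduli
$2^{-\ell^{a}}$, $a<\frac12$, for $n=2$ and $\ell^{-a}$, $a<\frac2{n-2}$, for $n\ge3$.
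Fioravanti, Ros-Oton and Torres-Latorre \cite[\S\S1.1--1.2]{FRT} ask whether the endpoint
bounds $e^{-c\sqrt\ell}$ and $\ell^{-2/(n-2)}$ hold. Estimate (\ref{mainest}) answers both
questions, with the best constant $c$ and the best prefactor in the plane.

Optimality comes from a study of the points where the coincidence set disappears
(\S\ref{S4}). For the Stefan problem we show that, at every singular point with a positive
definite blow-up, the free boundary at time $-r^2$ lies in an annulus
\begin{equation}\label{annulus}
c\,r\eta(r)\le|x|\le C\,r\eta(r).
\end{equation}
Radial solutions with this rate were constructed by Herrero and Vel\'azquez \cite{HV} and by
Had\v zi\'c and Rapha\"el \cite{HR}. Kriventsov and Weiss \cite{KW} have recently treated all
radial solutions, with one or two phases. They find the exact limiting constant when $n\ge3$,
which we do not attempt, and the rate up to a factor $e^{o(\sqrt\ell)}$ when $n=2$. Without
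symmetry, the best bounds were those of \cite{FRT}. They have, in place of $\eta$ on the left
and on the right of (\ref{annulus}), $e^{-\ell^{1/2+\delta}}$ and $e^{-\ell^{1/2-\delta}}$ for
$n=2$, and $e^{-\ell^{\delta}}$ and $\ell^{-1/(n-2)+\delta}$ for $n\ge3$, with any $\delta>0$.

As in \cite{ACM}, everything rests on quasi-convexity. In \S\ref{S2} we prove its interior
version, which was anticipated in the introduction of that paper. If the origin is a contact
point, quasi-convexity gives $u_t(x,t)\le u(x,0)/|t|+C|t|$ for $x\in S$ and $t<0$. Thus $u_t^+$
is small wherever $u(\cdot,0)$ is small, and, in the spirit of \cite{CF}, the capacity of this
region forces $u_t^+$ to decay. In the thin problem $u(\cdot,0)$ need not grow quadratically.
We show in \S\ref{S31} that at each scale it does so on some orthant of the hyperplane. This
turns the free boundary condition into a linear inequality, for which there is an explicit
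barrier with no loss in the rate.

\section{Interior quasi-convexity}\label{S2}

Throughout, $n\ge2$, $z=(x,t)$, $x=(x',x_n)$, and $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$. Balls
of $\R^{n-1}=\{x_n=0\}$ are denoted by $B_r'$, and $G$ is the heat kernel. We use standard
facts on the heat equation \cite{Lie} freely. The function $\omega$ is nondecreasing, and
\begin{equation}\label{slow}
\omega(Nr)\le CN\omega(r)\quad(N\ge1),\qquad
\lim_{r\to0}\frac{\omega(Nr)}{\omega(r)}=1\quad(N>0).
\end{equation}
We consider the first three prototypes of \cite{ACM}, in local form.

\medskip\noindent\textbf{\textit{Thick obstacle problem.}} The function $u$ is bounded and
continuous in $Q_1$ and satisfies (\ref{P}) in the sense of distributions, with $S=\R^n$ and
$f\in C^2(\overline{Q_1})$.

\medskip\noindent\textbf{\textit{Nondynamic thin obstacle problem.}} The same, with
$S=\R^{n-1}$. The Signorini problem in a half cylinder takes this form after even reflection.

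\medskip\noindent\textbf{\textit{Dynamic thin obstacle problem.}} Fix $\alpha>0$ and set
$\BB=\partial_{x_n}-\alpha\partial_t$. For $x_0\in\R^{n-1}$ let
\[
Z_r(z_0)=\{(x,t):|x-x_0|<r,\ x_n\ge0,\ |t-t_0|<r,\ t\le0\}.
\]
Given smooth $f$ and $g$, the function $u$ is continuous in $Z_1$, smooth outside
$\Lambda=\{x_n=0,\ u=0\}$, and
\begin{equation}\label{D}
\begin{cases}
Hu=f&\text{in }\{x_n>0\},\\
u\ge0,\quad \BB u\le g&\text{on }\{x_n=0\},\\
\BB u=g&\text{on }\{x_n=0\}\setminus\Lambda .
\end{cases}
\end{equation}
Here $\BB u\le g$ means that $\BB\varphi(z)\le g(z)$ whenever a smooth $\varphi$ touches $u$
from below at a point $z\in\{x_n=0\}$, in a backward neighborhood of $z$ relative to $Z_1$.
The solution constructed by penalization inherits this property from its approximations.

\medskip
Except in \S\ref{S32}, $u$ solves one of the first two problems. Dividing by a constant, we
assume that $u$, $f$, and the first and second directional derivatives of $f$ in $(x,t)$ are
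bounded by $1$. In this section and in \S\ref{S31}, constants depend only on $n$.

Let $\xi$ be a unit vector of $S$ or the unit vector of the time axis, and set
$D_hu(z)=(u(z)-u(z-h\xi))/h$ for small $h>0$. We begin with the subsolution property of these
quotients. For time differences in the thin problem it was used by Petrosyan and Zeller
\cite{PZ} to bound $u_t$.

\begin{lemma}\label{sub}
Let $c\ge0$. Each of the functions $w=(\pm D_hu-c)^+$ and $w=(D_hD_hu)^-$ satisfies $Hw\ge-1$.
\end{lemma}
\begin{proof}
If $D_hu(z)>0$, then $z\notin\Lambda$, so $HD_hu\ge D_hf$ near $z$. If $D_hu(z)<0$, then
$z-h\xi\notin\Lambda$, so $HD_hu\le D_hf$ near $z$. If $D_hD_hu(z)<0$, then again
$z-h\xi\notin\Lambda$, so $HD_hD_hu\le D_hD_hf$ near $z$. In each case the continuous function
$w-t$ is subcaloric in $\{w>0\}$. It lies above the subcaloric function $-t$ and equals it
outside this set. Hence it is subcaloric everywhere.
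\end{proof}

To bound these subsolutions we only need a small power of them to be integrable. The use of a
weak $L^1$ estimate for this purpose comes from the work of Figalli, Ros-Oton and Serra
\cite{FRS} on the Stefan problem.

\begin{lemma}\label{weak}
Let $\frac12\le r<R\le1$. Suppose $\phi=\phi_1-\phi_2$, where the $\phi_i$ are continuous,
$|\phi_i|\le L$ and $H\phi_i\ge-L$ in $Q_R$. Then $\int_{Q_r}|D_h\phi|^{1/2}\le C(n,r,R,L)$
for $h\le h_0(r,R)$.
\end{lemma}
\begin{proof}
Fix $r<R''<R'<R$. Testing the nonnegative measures $H\phi_i+L$ with cutoff functions, we see
that $H\phi$ has total variation at most $C$ in the interior of $Q_{R'}$. Now
$D_h\phi=\partial_\xi\bar\phi$, where $\bar\phi=\frac1h\int_0^h\phi(\cdot-\tau\xi)\,d\tau$.
After mollification, $\bar\phi$ and $H\bar\phi$ are bounded in $L^1(Q_{R''})$ uniformly in all
parameters. Write $\bar\phi$ as the heat potential of $-\chi_{Q_{R''}}H\bar\phi$ plus a caloric
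function. The potential and its spatial gradient are bounded in $L^1(Q_{R''})$. Its time
derivative is bounded in weak $L^1$, by the parabolic Calder\'on--Zygmund theorem. The caloric
part is bounded in $L^1(Q_{R''})$, so its derivatives are bounded in $Q_r$. Since weak $L^1$
embeds in $L^{1/2}$ on bounded sets, the estimate follows when the mollification is removed.
\end{proof}

\begin{thm}\label{qc}
There is $K=K(n)\ge1$ such that $|D_hu|\le K$ and $D_hD_hu\ge-K$ in $Q_{3/4}$ for all small
$h$. In particular, $u+Kt^2/2$ is convex in $t$ there.
\end{thm}
\begin{proof}
If $w\ge0$ and $Hw\ge-1$, the local maximum principle bounds $w$ in a smaller cylinder in terms
of $\int w^{1/2}$. Lemma \ref{weak} with $\phi_1=0$, $\phi_2=-u$, together with Lemma
\ref{sub}, therefore bounds $(D_hu)^\pm$ in $Q_{7/8}$. We may then apply Lemma \ref{weak} with
$\phi_1=(D_hu)^+$, $\phi_2=(D_hu)^-$, and bound $(D_hD_hu)^-$ in $Q_{3/4}$ in the same way.
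\end{proof}

From now on $u_t$ denotes the left derivative. It exists at every point, is nonpositive on
$\Lambda$, and solves $Hu_t=f_t$ outside $\Lambda$. Taking $\xi$ in the time direction and
comparing the slopes of a convex function, we get, for $x\in S$ and $t<t_0$,
\begin{equation}\label{slope}
(D_hu(x,t)-Kh)^+\le\frac{u(x,t_0)}{t_0-t}+K(t_0-t).
\end{equation}
Here we used $u(x,t)\ge0$.

\section{The modulus of continuity of the positive time derivative}

\subsection{The thick and the nondynamic thin obstacle problem}\label{S31}

We first locate a set on which $u$ grows quadratically away from a contact point. Then we
transfer this information to $u_t^+$ by (\ref{slope}) and compare with a barrier.

We shall use the localized almost monotonicity formula of Edquist and Petrosyan \cite{EP} in the
following form. If $w_\pm$ are continuous in $Q_1$ and
\begin{equation}\label{pair}
0\le w_\pm\le1,\qquad Hw_\pm\ge-1,\qquad w_+w_-=0,
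\end{equation}
then, for $r\le r_*(n)$,
\begin{equation}\label{EP}
\int_{Q_r}|\nabla w_+|^2G(x,-t)\,dxdt\ \int_{Q_r}|\nabla w_-|^2G(x,-t)\,dxdt\le Cr^4 .
\end{equation}
The first lemma converts (\ref{EP}) into a pointwise bound. It is a caloric analogue of the
growth theorem of Friedland and Hayman \cite{FH}.

\begin{lemma}\label{two}
If $w_\pm$ satisfy (\ref{pair}), then $\sup_{Q_r}w_+\,\sup_{Q_r}w_-\le Cr^2$ for $0<r\le1$.
\end{lemma}
\begin{proof}
Let $a_\pm(r)=\sup_{Q_r}w_\pm$ and $P=a_+a_-$. We claim that, for a small $\theta=\theta(n)$
and every $r\le r_*$,
\[
\text{either}\quad P(\theta r)\le\theta^2P(r)\qquad\text{or}\quad P(r)\le Cr^2 .
\]
Then $P(\theta r)/(\theta r)^2\le\max\{P(r)/r^2,C\theta^{-2}\}$, and the lemma follows by
iteration.

Suppose the first alternative fails. Then $a_\pm(\theta r)>\theta^2a_\pm(r)$ for both signs.
We may assume $a_\pm(r)\ge12r^2$, since otherwise $P(r)\le12r^2$. Fix
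$t\in J=(-3\theta^2r^2,-2\theta^2r^2)$ and compare $w_\pm$ with its caloric replacement in
$B_r\times(t,0]$. Seen from $Q_{\theta r}$, the lateral boundary has caloric measure at most
$Ce^{-c/\theta^2}\le\theta^2/4$, and the bottom lies at least $\theta^2r^2$ in the past. Thus
\[
\theta^2a_\pm(r)\le C(\theta r)^{-n}\int_{B_r}w_\pm(x,t)\,dx+\frac{\theta^2}4a_\pm(r)
+3\theta^2r^2 ,
\]
and so $\int_{B_r}w_\pm(x,t)\,dx\ge c\,a_\pm(r)r^n$. In particular each of $w_\pm(\cdot,t)$ is
positive on a fixed fraction of $B_r$, on which the other one vanishes. Poincar\'e's inequality
gives $\int_{B_r}|\nabla w_\pm(x,t)|^2dx\ge c\,a_\pm(r)^2r^{n-2}$ for a.e.\ $t\in J$. Since
$G(x,-t)\ge cr^{-n}$ on $B_r\times J$, (\ref{EP}) yields $P(r)^2\le Cr^4$.
\end{proof}

We apply this to tangential derivatives, as monotonicity formulas are applied in Shahgholian's
proof of $C^{1,1}$ regularity \cite{Sh}. By an \emph{orthant of radius $\rho$} we mean a set
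\[
E_\rho=\{x\in\overline{B_\rho}:\ x_n=0,\ \eps_ix_i\ge0\text{ for }i<n\},\qquad\eps_i\in\{-1,1\}.
\]

\begin{lemma}\label{orthant}
Let $z_0\in\Lambda\cap Q_{5/8}$ and $\rho\le1/20$. There is an orthant $E_\rho$, with signs
depending on $z_0$ and $\rho$, such that $u(\cdot,t_0)\le C\rho^2$ on $x_0+E_\rho$.
\end{lemma}
\begin{proof}
Take $\xi=e_i$, $i<n$. By Lemma \ref{sub} and Theorem \ref{qc}, Lemma \ref{two} applies to
$(D_hu)^\pm/K$, rescaled from $Q_{1/10}(z_0)$. Hence $\eps_iD_hu\le C\rho$ in $Q_{2\rho}(z_0)$
for some sign $\eps_i$. The sign is constant along a sequence $h\to0$. So the slope of
$u(\cdot,t_0)$ in the direction $\eps_ie_i$ is at most $C\rho$ in $B_{2\rho}(x_0)$. Starting
from $u(z_0)=0$, we reach any point of $x_0+E_\rho$ by $n-1$ segments in these directions.
\end{proof}

An orthant has positive capacity, which we use in the following way.

\begin{lemma}\label{cap}
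There is $\kappa=\kappa(n)\in(0,1)$ with this property. If $w\ge0$ is continuous in
$\overline{B_{2\rho}}$, $\Delta w\ge-L$ with $L\ge0$, and $w\le\lambda$ on an orthant $E_\rho$,
then
\[
\sup_{B_\rho}w\le(1-\kappa)\sup_{B_{2\rho}}w+\lambda+L\rho^2 .
\]
\end{lemma}
\begin{proof}
Let $p$ be the Green potential in $B_2$ of the surface measure on $E_1$, normalized so that
$\max p=1/2$. It is continuous, positive in $B_2$, harmonic outside $E_1$, and zero on
$\partial B_2$. By the maximum principle in $B_{2\rho}\setminus E_\rho$,
\[
w(x)\le(1-p(x/\rho))\sup_{B_{2\rho}}w+\lambda+\frac L{2n}(4\rho^2-|x|^2).
\]
Take $\kappa=\inf_{B_1}p$.
\end{proof}

The barrier is best written in the self-similar variables
\begin{equation}\label{ss}
t=-r^2=-e^{-s},\qquad x=ry ,
\end{equation}
in which $r^2H=\LL-\partial_s$, with $\LL=\Delta_y-\frac12y\cdot\nabla_y$.

\begin{lemma}\label{barrier}
For $s\ge s_0(n)$ there are a continuous radius $\delta(s)\in(0,\frac12)$ and a positive smooth
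function $W(|y|,s)$ on $\{|y|\ge\delta(s)\}$, increasing in $|y|$, such that
\begin{enumerate}
\item[(a)] $W_s\ge\LL W$;
\item[(b)] $W(\delta,s)-(1-\kappa)W(2\delta,s)\ge c\,(\delta^2+e^{-s})$;
\item[(c)] $e^{-s}|y|^2\le W\le C\omega(r)(1+|y|^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The case $n=2$.} Let $\sigma=\sqrt{2s}$, so that $d\sigma/ds=1/\sigma$ and
$\omega(r)=\frac\sigma2e^{-\sigma}$. With $N=3/\kappa$, set
\[
W=e^{-\sigma}\Big(\sigma-7+\log|y|^2+\frac{2|y|^2}\sigma\Big),\qquad\delta^2=e^{N+7-\sigma}.
\]
Since $\LL\log|y|^2=-1$ and $\LL|y|^2=4-|y|^2$, for $\sigma\ge4$ we have
\[
\sigma e^\sigma(W_s-\LL W)=\Big(2-\frac2\sigma-\frac2{\sigma^2}\Big)|y|^2-\log|y|^2>0 .
\]
For large $s$, $W(\delta,s)\ge Ne^{-\sigma}$ and $W(2\delta,s)\le(N+2)e^{-\sigma}$. So the left
side of (b) is at least $(\kappa N-2)e^{-\sigma}=e^{-\sigma}$, which proves (b). Finally,
$2\sigma^{-1}e^{-\sigma}|y|^2\le W\le e^{-\sigma}(\sigma+3|y|^2)$ gives (c).

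\emph{The case $n\ge3$.} Let $\gamma=2/(n-2)$ and $b=(4n+2\gamma)^{n/2}$, and set
\[
W=s^{-\gamma}\Big(1+\frac{|y|^2-b|y|^{2-n}}s\Big),\qquad\delta^{n-2}=\frac{2b}{\kappa s}.
\]
Now $\LL|y|^{2-n}=\frac{n-2}2|y|^{2-n}$ and $\LL|y|^2=2n-|y|^2$. For $s\ge2(\gamma+1)$,
\[
s^{\gamma+1}(W_s-\LL W)\ge-\gamma-2n+\tfrac12|y|^2+\tfrac b2|y|^{2-n}\ge0 ,
\]
because one of $|y|^2$ and $b|y|^{2-n}$ is at least $4n+2\gamma$. For large $s$,
$W(\delta,s)\ge(1-\frac\kappa2)s^{-\gamma}$ and $W(2\delta,s)\le s^{-\gamma}$. As
$\delta^2=Cs^{-\gamma}$, this gives (b). The bounds
$s^{-\gamma-1}|y|^2\le W\le s^{-\gamma}(1+|y|^2)$ give (c).
\end{proof}

We can now prove the decay at a contact point, from the past and from the future. Let
\[
N_r(z_0)=\{(x,t):|x-x_0|<r,\ |t-t_0|<r^2,\ t\le0\}.
\]

\begin{prop}\label{decay}
There is $r_1=r_1(n)\le1/20$ such that $u_t\le C\omega(r)$ in $N_r(z_0)$ for all
$z_0\in\Lambda\cap Q_{5/8}$ and $r\le r_1$.
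\end{prop}
\begin{proof}
Translate $z_0$ to the origin. Take $\xi$ in the time direction and let $w=(D_hu-Kh)^+$. This
function is continuous, $0\le w\le K$, $Hw\ge-1$, and $w+Kt$ is nondecreasing in $t$. Hence
$\Delta w\ge-1-K$, and by continuity this holds on every time slice. By (\ref{slope}) and Lemma
\ref{orthant}, for $t<0$ we have $w(\cdot,t)\le C\rho^2/|t|+K|t|$ on an orthant $E_\rho$.

Increase $s_0$ so that $r_1:=e^{-s_0/2}\le1/20$. In the variables (\ref{ss}), the function
$V=w-t$ satisfies $V_s\le\LL V$. Lemma \ref{cap} with $\rho=r\delta(s)$ gives
\begin{equation}\label{robin}
\sup_{B_\delta}V(\cdot,s)\le(1-\kappa)\sup_{B_{2\delta}}V(\cdot,s)+C(\delta^2+e^{-s}),
\qquad s\ge s_0 .
\end{equation}
Extend $W$ to $|y|\le\delta(s)$ by the value $W(\delta(s),s)$. Given $s_1>s_0$, let $A$ be the
maximum of $V/W$ on the compact set $\{s_0\le s\le s_1,\ |y|\le e^{s/2}/10\}$. By (a) and the
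maximum principle in $\{|y|>\delta(s)\}$, it is attained at $s=s_0$, or on the lateral
boundary, or at a point with $|y|\le\delta(s)$. In the first two cases $W\ge c$ at that point,
by positivity and by (c), so $A\le C$. In the third case (\ref{robin}) gives
\[
AW(\delta,s)\le(1-\kappa)AW(2\delta,s)+C(\delta^2+e^{-s}),
\]
and $A\le C$ by (b). Since $s_1$ is arbitrary, (c) shows that
\[
w(x,-r^2)\le C\omega(r)(1+|x|^2/r^2)\qquad\text{for }|x|\le1/10,\ r\le r_1 .
\]
For $t\ge-r^2$ we compare $w$ in $B_{1/10}$ with
\[
C'\omega(r)\Big(1+\frac{|x|^2+(2n+1)(t+r^2)}{r^2}\Big).
\]
Since $\omega(r)\ge cr^2$, for large $C'$ this function exceeds $K$ on the lateral boundary,
and $H$ applied to it is at most $-1$. So it lies above $w$, and $w\le C\omega(r)$ in
$N_r(z_0)$. Let $h\to0$.
\end{proof}

It remains to compare two arbitrary points. Interior estimates alone are not enough, because
$u_t^-$ need not be small near $\Lambda$. Here quasi-convexity is used once more.

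\begin{thm}\label{main}
Let $u$ solve the thick or the nondynamic thin obstacle problem in $Q_1$. Then (\ref{mainest})
holds for all $(x,t),(y,\tau)\in Q_{1/2}$.
\end{thm}
\begin{proof}
Write $v=u_t$. Let $z_1,z_2\in Q_{1/2}$ with $v^+(z_1)>v^+(z_2)$, and let
$r=|x_1-x_2|+|t_1-t_2|^{1/2}$. Then $v(z_1)>0$, so $z_1\notin\Lambda$. Let $d$ be the largest
number in $(0,r_1/4]$ for which $N_d(z_1)\cap\Lambda=\emptyset$. We have
\[
v\le C_1\omega(d)\quad\text{in }N_d(z_1),
\]
by Proposition \ref{decay} if $d<r_1/4$, and because $|v|\le K$ otherwise. If $r\ge d/8$, this
and (\ref{slow}) give the result.

Let $r<d/8$. The function $C_1\omega(d)-v$ is nonnegative in $N_d(z_1)$, solves the heat
equation there with right side bounded by $1$, and is at most $C_1\omega(d)$ at $z_1$. By
Harnack's inequality, $v\ge-C\omega(d)$ on $B_{d/2}(x_1)\times\{t_1-d^2/4\}$. Since $v+Kt$ is
nondecreasing in $t$, it follows that $|v|\le C\omega(d)$ in all of $N_{d/2}(z_1)$. Interior
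estimates and (\ref{slow}) now give $|v(z_1)-v(z_2)|\le C\omega(d)\,r/d\le C\omega(r)$.
\end{proof}

\subsection{The dynamic thin obstacle problem}\label{S32}

In this problem $t$ scales like $x$. Therefore any growth $\rho^{1+\beta}$ on an orthant makes
the right side of (\ref{slope}) small on a fixed fraction of the cylinder, and this leads to
geometric decay.

Call a continuous function $w$ a \emph{$K$-subsolution} if $Hw\ge-K$ in $\{x_n>0\}$, and
$\BB\varphi\ge-K$ at every point of $\{x_n=0\}$ where a smooth $\varphi$ touches $w$ from above
in a backward neighborhood. We need a growth lemma that is uniform under the hyperbolic
scaling. Lemmas of this kind are obtained in \cite[\S3.3]{ACM} by De Giorgi's method. We give a
direct proof, adapting the barrier of Silvestre \cite{Si}.

\begin{lemma}\label{growth}
Given $\mu>0$, there are $\theta,\kappa,r_0\in(0,1)$ and $C$, depending on $n,\alpha,\mu$, with
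this property. Let $r\le r_0$, let $w\le M$ be a $K$-subsolution in $Z_r(z_0)$, and suppose
that $w\le\lambda$ on a subset of $B'_{r/2}(x_0)\times(t_0-r,t_0-r/2)$ of measure at least
$\mu r^n$. Then
\[
w\le(1-\kappa)M+\kappa\lambda+CKr\quad\text{in }Z_{\theta r}(z_0).
\]
\end{lemma}
\begin{proof}
We may assume $\lambda<M$ and $r\le1/8$. With $C_0=\max\{1,1/\alpha\}$, the function
\[
\zeta(x,t)=\frac{M-w(x_0+rx,t_0+rt)+C_0Kr(t+1)}{M-\lambda}
\]
is nonnegative and satisfies $\Delta\zeta\le r\zeta_t$ in $\{x_n>0\}$ and $\BB\zeta\le0$ on
$\{x_n=0\}$. Choose a continuous function $0\le\chi\le1$ with $\iint\chi\ge\mu/2$, compactly
supported in $\{\zeta>3/4\}\cap(B'_{1/2}\times(-1,-\frac12))$. Let $Y$ solve $\Delta Y=rY_t$ in
the unit half ball for $t>-1$, with data $\chi$ on the flat side and zero elsewhere. Then
$0\le Y\le1$ and $Y/4\le\zeta$.

By Hopf's lemma, the caloric Poisson kernel of the half ball is at least $cx_n$ when
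$|x|\le1/2$, the pole lies in $B'_{1/2}$, and the time lag lies in $[1,2]$. Hence
\[
Y(x,t)\ge k(t)x_n\quad\text{for }|x|\le\tfrac12,\qquad
k(t):=\frac cr\int_{t-2r}^{t-r}\!\int\chi\,dx'd\tau .
\]
Note that $0\le k\le C$ and $\int_{-1}^{-1/4}k\ge c\mu$.

Let $d=1/(4\sqrt n)$, $a=\pi/(2d)$ and $b^2=(n-1)a^2+1$. In the box
$D=[-d,d]^{n-1}\times[0,d]$ set
\[
\varphi(x)=\frac{\sinh(b(d-x_n))}{\sinh(bd)}\prod_{i<n}\cos(ax_i).
\]
Then $0\le\varphi\le1$ and $\Delta\varphi=\varphi$. On the bottom face
$\varphi_{x_n}=-N\varphi$ with $N=b\coth(bd)$, and on the other faces $\varphi=0$. Define
$m(t)$ by
\[
\alpha m'=\eps k-(N+1)m,\qquad m(-1)=r/2 .
\]
On $[-1,1]$ we have $m\ge\frac r2e^{-2(N+1)/\alpha}$ and $m'\le C\eps$. So for a small
$\eps=\eps(n,\alpha)\le1/4$ we have $rm'\le m\le1/4$ there. Moreover, $m\ge c\mu$ on
$[-\frac14,1]$.

We claim that $\Psi=Y/4+m\varphi-r$ lies below $\zeta$ for $x\in D$. We have
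$\Delta\Psi-r\Psi_t=(m-rm')\varphi\ge0$. Also $\Psi<\zeta$ near $t=-1$, on the faces where
$\varphi=0$, and on $\supp\chi$, where $\Psi\le1/2$. If $\zeta-\Psi$ had a negative minimum up
to some time, it would therefore be attained on the open bottom face, outside $\supp\chi$. At
such a point $\Psi$ is smooth, $Y_t=0$, and
\[
\BB\Psi\ge\frac k4-Nm\varphi-\big(\eps k-(N+1)m\big)\varphi\ge m\varphi>0 .
\]
This contradicts $\BB\zeta\le0$ and proves the claim. Thus $\zeta\ge c\mu-r$ for $|x|\le d/2$
and $t\ge-1/4$. The lemma follows with $\theta=d/2$ and $r_0$ small.
\end{proof}

We assume below the Lipschitz and quasi-convexity bounds that form the setting of
\cite[\S3.3]{ACM}. See \cite[\S2]{ACM} for quasi-convexity in $x'$ and $t$ under conditions on
the data. It implies the Lipschitz bounds in the interior.

\begin{thm}\label{dyn}
Let $u$ solve (\ref{D}) in $Z_1$. Suppose that $|\nabla_{x'}u|$, $|u_t|$, $\|f\|_{C^1}$ and
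$\|g\|_{C^1}$ are at most $K$, and that $u_{tt}\ge-K$. Then
$\|u_t^+\|_{C^\beta(Z_{1/2})}\le CK$, where $\beta>0$ and $C$ depend only on $n$ and $\alpha$.
\end{thm}
\begin{proof}
We may take $K=1$. For $\xi$ tangential or in the time direction, and $c\ge0$, the functions
$w=(\pm D_hu-c)^+$ are $1$-subsolutions. Indeed, the interior inequality is clear. Let $\varphi$
touch $w$ from above at a boundary point. If $w=0$ there, then
$\varphi_{x_n}\ge0\ge\varphi_t$. If $w>0$ there, the larger of the two translates of $u$ is
smooth and satisfies the boundary equation. Subtracting $h(\varphi+c)$ from it gives a function
that touches the other translate from below, and so $\BB\varphi\ge\pm D_hg\ge-1$.

\emph{Step I: decay at contact points.} Let $z_0\in\Lambda\cap Z_{3/4}$ and $\xi=e_i$, $i<n$.
For each small $r$, one of $(D_hu)^\pm$ vanishes on half of
$B'_{r/2}(x_0)\times(t_0-r,t_0-r/2)$. By Lemma \ref{growth}, the product $P(r)$ of their
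suprema over $Z_r(z_0)$ satisfies $P(\theta r)\le(1-\kappa)P(r)+Cr$. Hence
$P(r)\le Cr^{2\beta_0}$ for some $\beta_0\in(0,\frac12)$. As in the proof of Lemma
\ref{orthant}, we get $u(\cdot,t_0)\le Cr^{1+\beta_0}$ on a set $x_0+E_{r/2}$.

Now take $\xi$ in the time direction and $w=(D_hu-h)^+$. By (\ref{slope}),
$w\le Cr^{\beta_0}$ on $(x_0+E_{r/2})\times(t_0-r,t_0-r/2)$. Lemma \ref{growth} gives, with new
$\theta$ and $\kappa$,
\[
\sup_{Z_{\theta r}(z_0)}w\le(1-\kappa)\sup_{Z_r(z_0)}w+Cr^{\beta_0}.
\]
Iterating and letting $h\to0$, we obtain $u_t^+\le C\dist(\cdot,\Lambda)^{\beta_1}$ in
$Z_{1/2}$ for some $\beta_1>0$. The distance here is Euclidean.

\emph{Step II: two points.} Let $z_1,z_2\in Z_{1/2}$, with $r=|z_1-z_2|$ small. If
$\dist(z_1,\Lambda)\le r^{1/8}$, then $u_t^+\le Cr^{\beta_1/8}$ at both points. If $z_1$ is at
distance at least $r^{1/4}$ from $\{x_n=0\}$, interior estimates give
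$|u_t(z_1)-u_t(z_2)|\le Cr^{1/4}$.

In the remaining case let $\bar z$ be the projection of $z_1$ on $\{x_n=0\}$. Both points lie
in $Z_{2r^{1/4}}(\bar z)$, while $Z_{r^{1/8}/4}(\bar z)$ does not meet $\Lambda$. In the latter
set both $u_t$ and $-u_t$ are $1$-subsolutions. At each scale $\rho\le r^{1/8}/4$, Lemma
\ref{growth} applies to one of them, with $\lambda$ the midpoint of its range. Thus
\[
\osc_{Z_{\theta\rho}(\bar z)}u_t\le\Big(1-\frac\kappa2\Big)\osc_{Z_\rho(\bar z)}u_t+C\rho .
\]
Iterating from $r^{1/8}/4$ down to $2r^{1/4}$ bounds $|u_t(z_1)-u_t(z_2)|$ by $Cr^{\beta_2}$
for some $\beta_2>0$.
\end{proof}

\section{Further implications: extinction points and optimality}\label{S4}

We return to (\ref{P}). In this section constants may depend on the solution, and $a\asymp b$
means $cb\le a\le Cb$.

\subsection{The exact rates at an extinction point}

Suppose that $f$ does not depend on $t$ and that, for some $c_0>0$,
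\begin{equation}\label{ext}
u_t>0\ \text{ in }Q_1\setminus\Lambda,\qquad u(0,0)=0,\qquad
u(x,0)\ge c_0|x|^2\ \text{ on }S\cap B_1 .
\end{equation}
Then $u$ is nondecreasing in $t$, and the coincidence set shrinks to the origin. Its radius is
\[
R(t)=\max\{|x|:\ |x|\le\tfrac14,\ (x,t)\in\Lambda\}.
\]

\begin{thm}\label{rates}
Let $u$ solve the thick or the nondynamic thin obstacle problem, with $f=f(x)$, and assume
(\ref{ext}). Then, for all small $x\in\R^n\setminus\{0\}$ and all small $r>0$,
\[
u_t(x,0)\asymp\omega(|x|),\qquad R(-r^2)\asymp r\,\eta(r).
\]
\end{thm}

Write $v=u_t\ge0$. By Lemma \ref{sub} (whose proof now gives zero right side for time
differences) and Theorem \ref{main}, $v$ is subcaloric and continuous in $Q_{1/2}$. It is
caloric outside $\Lambda$, and
\begin{equation}\label{vup}
v(x,t)\le C\omega(|x|+|t|^{1/2}),\qquad\Delta v\ge v_t\ge-K .
\end{equation}
Set $q(r)=R(-r^2)/r$ and $M(r)=r^2+\sup_{Q_r}v$, so that $M\le C\omega$. The proof needs two
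lemmas. The first says that if $v$ is small, so is the coincidence set.

\begin{lemma}\label{hole}
For small $r$ we have $q^2\le C\eta^2M/\omega$. In particular, $q\le C\eta$.
\end{lemma}
\begin{proof}
If $(x,-r^2)\in\Lambda$ and $|x|\le1/4$, then $c_0|x|^2\le\int_{-r^2}^0v(x,t)\,dt$. This gives
first $q\le C$, and then $q\to0$ by (\ref{vup}). We may assume $0<q<1/2$. Let
\begin{equation}\label{F}
F(y)=\frac{u(ry,0)-u(ry,-r^2)}{r^2}=\int_{-1}^0v(ry,r^2\tau)\,d\tau .
\end{equation}
By (\ref{vup}), $F+Kr^2|y|^2$ is subharmonic. Let $\phi(\rho)$ be its maximum over
$\overline{B_\rho}$. Then $c_0q^2\le\phi(q)\le\phi(1)\le CM$. For $n\ge3$ this is the claim,
because $\omega=\eta^2$.

Let $n=2$. Since $F\le r^{-2}u(r\cdot,0)$ on $S$, Lemmas \ref{orthant} and \ref{cap} give
$\phi(\rho)\le(1-\kappa)\phi(2\rho)+C\rho^2$ for $\rho\le1/2$. As $q^2\le\phi(q)/c_0$, there
is an integer $j$, independent of $r$, such that
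\[
\phi(2^{-j}q)\le(1-\kappa)^j\phi(q)+Cq^2\sum_{i=1}^j(1-\kappa)^{j-i}4^{-i}\le\tfrac12\phi(q).
\]
By the three circles theorem, $\phi$ is convex in $\log\rho$. Therefore
\[
CM\ge\phi(1)\ge\frac{\phi(q)-\phi(2^{-j}q)}{j\log2}\,\log\frac1q\ge cq^2\log\frac1q .
\]
For small $r$ we have $q^2\le C\omega\le\eta$, so
$\log(1/q)\ge\frac12\log(1/\eta)=\omega/(2\eta^2)$.
\end{proof}

The second lemma provides a test function. It will show that if the coincidence set is too
small, $v$ cannot decay faster than $\omega$. We use the variables (\ref{ss}).

\begin{lemma}\label{test}
There are $c_1>0$ and a function $\Phi(y,s)$, smooth for $y\ne0$ and large $s$, such that
\begin{enumerate}
\item[(a)] $\Phi_s+\LL\Phi\ge0$ in $\{\Phi>0\}$;
\item[(b)] $\Phi^+(\cdot,s)$ is supported in $\{c_1\eta(r)\le|y|\le s\}$;
\item[(c)] $\omega(r)\Phi\le C$, and as $s\to\infty$, $\omega(r)\Phi$ tends to a positive
constant locally uniformly in $\R^n\setminus\{0\}$.
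\end{enumerate}
\end{lemma}
\begin{proof}
For $n=2$ let $\sigma=\sqrt{2s}\ge4$ and $E=2|y|-|y|^2\le1$, and set
\[
\Phi=\sigma^{-2}e^\sigma\big(\sigma+14+\log|y|^2+E/\sigma\big).
\]
We have $\LL E=2/|y|-|y|-4+|y|^2$ and $\log|y|^2\ge-2/|y|$. Therefore
\begin{align*}
\sigma^3e^{-\sigma}(\Phi_s+\LL\Phi)
&=\Big(1-\frac2\sigma\Big)\Big(14+\log|y|^2+\frac E\sigma\Big)-1-\frac E{\sigma^2}+\LL E\\
&\ge7-\frac2{|y|}-\frac{|y|^2}4-2+\LL E=1-|y|+\frac34|y|^2>0 .
\end{align*}
Where $\Phi\ge0$ we have $e^{-\sigma-15}\le|y|^2\le C\sigma^2$. Since $\eta^2=e^{-\sigma}$ and
$\omega=\frac\sigma2e^{-\sigma}$, (b) and (c) follow.

For $n\ge3$ let $\gamma=2/(n-2)$. Take a smooth $\chi\ge0$, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$, and let $\Gamma(y)=\int_{|y|}^\infty\chi(\tau)\tau^{1-n}e^{\tau^2/4}d\tau$.
Then $\Gamma\asymp|y|^{2-n}$ near $0$, and $\LL\Gamma=-\chi'(|y|)|y|^{1-n}e^{|y|^2/4}$ is
bounded. Set
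\[
\Phi=s^\gamma(1-\Theta),\qquad\Theta=\frac\eps s(\Gamma+|y|^2).
\]
Where $\Phi>0$ we have $0\le\Theta<1$, and for a small fixed $\eps$,
\[
s^{1-\gamma}(\Phi_s+\LL\Phi)=\gamma(1-\Theta)+\Theta-\eps(\LL\Gamma+2n-|y|^2)
\ge\min\{\gamma,1\}-C\eps>0 .
\]
Property (b) follows from $\Gamma+|y|^2\le s/\eps$, and (c) from $\omega=(s/2)^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
The upper bounds are (\ref{vup}) and Lemma \ref{hole}. For the lower bounds let
\[
I(s)=\int v(ry,-r^2)\,\Phi^+(y,s)\,e^{-|y|^2/4}\,dy,\qquad
v_r(x,t)=\frac{v(rx,r^2t)}{\omega(r)} .
\]
For large $s$, $I$ is continuous and positive. By (a) and Kato's inequality,
$(\partial_s+\LL)\Phi^+\ge0$ in distributions, and $\LL$ is symmetric with respect to
$e^{-|y|^2/4}dy$. If $q<c_1\eta$ on an interval of values of $s$, then $v$ is caloric near the
support of $\Phi^+$ there. Consequently $I$ is nondecreasing on every such interval.

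\emph{Step I: $I$ is bounded below.} We claim that there are $\eps_0>0$ and $s_1$ such that
$q<c_1\eta$ whenever $s\ge s_1$ and $I(s)\le\eps_0$. If not, there are $s_j\to\infty$ with
$I(s_j)\to0$ and $q(r_j)\ge c_1\eta(r_j)$. By (\ref{vup}) and (\ref{slow}),
$v_{r_j}\le C(1+|x|)$ for $-1\le t\le0$. With (c), this shows that $v_{r_j}(\cdot,-1)\to0$ in
$L^1_{\rm loc}(\R^n)$. Comparing with the caloric replacement in $B_N\times(-1,0]$, we find
\[
\limsup_{j\to\infty}\ \sup_{B_1}v_{r_j}(\cdot,0)\le CNe^{-cN^2}
\]
for every large $N$, so the limit is zero. Since $v(x,t)\le v(x,0)+K|t|$, it follows that
$M(r_j)/\omega(r_j)\to0$. By Lemma \ref{hole}, $q(r_j)/\eta(r_j)\to0$, a contradiction.

So after $s_1$ the function $I$ cannot decrease while it is below $\eps_0$. Hence
$I(s)\ge\min\{I(s_1),\eps_0\}>0$ for all $s\ge s_1$.

\emph{Step II: the lower bound for $v$.} Since $q\to0$, every sequence $r_j\to0$ has a
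subsequence along which $v_{r_j}$ converges to a caloric function, locally uniformly in
$(\R^n\setminus\{0\})\times(-\infty,0]$. The limit is bounded, by (\ref{vup}) and
(\ref{slow}). As $n\ge2$, the axis $\{x=0\}$ is removable, and by Liouville's theorem the limit
is a constant $a$. By (c) and dominated convergence, $\limsup I(s_j)\le Ca$. So by Step I there
is $c_2>0$ such that
\begin{equation}\label{vlow}
\liminf_{r\to0}\ \min_X v_r\ge c_2\quad\text{for every compact }
X\subset(\R^n\setminus\{0\})\times(-\infty,0].
\end{equation}
The choice $X=\partial B_1\times\{0\}$ gives $u_t(x,0)\ge c\,\omega(|x|)$.

\emph{Step III: the lower bound for $R$.} Fix $\eps\in(0,1)$ and suppose that $q\le\eps\eta$
along a sequence $r\to0$. In $\{\eps\eta<|y|<1\}$ the function $F$ of (\ref{F}) satisfies
\[
\Delta F=v(ry,0)-v(ry,-r^2)\le C_2\,\omega ,
\]
so $F-C_2\omega|y|^2$ is superharmonic there. Fix $\theta\in(0,1)$ with $C_2\theta^2\le c_2/4$.
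For small $r$ this function is at least $c_2\omega/2$ on $|y|=\theta$, by (\ref{vlow}), and at
least $-C_2\omega\eta^2$ on $|y|=\eps\eta$. Consider the annulus between these two spheres. At
$|y|=2\eps\eta$ the harmonic measure of the outer sphere is at least $1/2$ if $n\ge3$, and it
equals $\log2/\log(\theta/(\eps\eta))$ if $n=2$. In both cases it is at least
$\eta^2/(2\omega)$ for small $r$. Hence
\[
F\ge\tfrac14c_2\eta^2-C_2\omega\eta^2\ge\tfrac18c_2\eta^2\quad\text{on }|y|=2\eps\eta .
\]
By Lemma \ref{orthant}, $F\le C\eps^2\eta^2$ at some point of this sphere. Thus
$\eps^2\ge c_2/(8C)$, which proves $\liminf_{r\to0}q/\eta>0$.
\end{proof}

\subsection{The one-phase Stefan problem}

For the Stefan problem we can also bound the coincidence set from inside. We use three facts on
the elliptic obstacle problem $\Delta U=\chi_{\{U>0\}}$, $U\ge0$, for which see \cite{Caf}.
Solutions are stable under uniform limits, also when the coefficient $1$ is perturbed. They
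grow at least quadratically away from points of $\overline{\{U>0\}}$. Entire solutions of
quadratic growth are convex.

\begin{thm}\label{stefan}
Let $u\ge0$ solve $Hu=\chi_{\{u>0\}}$ in $Q_1$, with $u_t>0$ in $\{u>0\}$. Suppose that
$u(x,0)=p(x)+o(|x|^2)$, where $p$ is a positive definite quadratic form with $\Delta p=1$.
Then, in a fixed neighborhood of the origin and for all small $r$,
\[
B_{c\,r\eta(r)}\subset\{u(\cdot,-r^2)=0\}\subset B_{C\,r\eta(r)} .
\]
\end{thm}
\begin{proof}
After a rescaling (\ref{ext}) holds, so the second inclusion follows from Theorem \ref{rates}.
Suppose the first fails. Then there are $r_j\to0$ and points $x_j$ with $u(x_j,-r_j^2)>0$ and
$x_j/\rho_j\to0$, where $\rho_j=r_j\eta(r_j)$. The functions
$U_j(x)=\rho_j^{-2}u(\rho_jx,-r_j^2)$ satisfy $0\le U_j\le p+o(1)$ and
$\Delta U_j=(1+o(1))\chi_{\{U_j>0\}}$ on compact sets. A subsequence converges to an entire
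solution $U\le p$ of the elliptic problem. The set $A=\{U=0\}$ is convex and contains $0$. By
the quadratic growth of $U_j$ away from $x_j/\rho_j$, the origin is not an interior point of
$A$.

By the two bounds for $R$ in Theorem \ref{rates}, $A\ne\{0\}$, and $\Delta(p-U)=\chi_A$
vanishes outside a ball. The difference between $p-U$ and the Newtonian potential of $\chi_A$
is harmonic and bounded below by $-C\log(2+|x|)$, so it is constant. If $|A|=0$, this would give
$U=p$ and $A=\{0\}$. Hence $|A|>0$. The same representation shows that $U(x)-U(-x)\to0$ at
infinity. The absolute value of the difference of two solutions is subharmonic, so $U$ is even.
Thus $A$ is convex, symmetric and of positive measure. The origin is then an interior point of
$A$, a contradiction.
\end{proof}

\subsection{Optimality of the modulus}

Finally we show that (\ref{ext}) occurs in both problems. Let $\bar x$ be the orthogonal
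projection of $x$ on $S$, and let $k=\dim S$.

\begin{thm}\label{example}
Let $n\ge2$ and $\psi(x,t)=\frac12-t-|\bar x|^2$. Both the thick and the nondynamic thin problem
in $B_1\times(0,\infty)$, with obstacle $\psi$ and zero lateral data, have a solution $U$, even
in $x_n$, such that for some $T>0$
\[
(U-\psi)_t^+(0,T)=0,\qquad(U-\psi)_t^+(x,T)\asymp\omega(|x|)\quad\text{as }x\to0 .
\]
Hence $\omega$ cannot be replaced in Theorem \ref{main} by any modulus $\tilde\omega$ with
$\liminf_{r\to0}\tilde\omega(r)/\omega(r)=0$. In particular, $(U-\psi)_t^+$ need not be
H\"older continuous.
\end{thm}
\begin{proof}
Let $\phi$ solve the stationary obstacle problem in $B_1$ given by $\phi=0$ on $\partial B_1$,
$\phi\ge\psi(\cdot,0)$ on $S$, and $\Delta\phi\le-1$, with equality off the coincidence set.
Let $U$ be the solution with initial value $\phi$. By uniqueness, $U$ is even in $x_n$ and
invariant under the orthogonal group of $S$. The function $u=U-\psi$ solves (\ref{P}) with
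$f=2k-1\ge1$. Its initial value is a stationary solution and its lateral values increase, so
$u_t\ge0$ by comparison. Since $U\ge0$, we have $\Lambda\subset\{t+|\bar x|^2\le1/2\}$.

There is contact at some positive time. Otherwise $\Delta U=U_t\ge-1$ for $t>0$, and letting
$t\to0$ gives $\Delta\phi=-1$. Then $\phi(0)=1/(2n)<\psi(0,0)$, which is false. Let
$T\in(0,\frac12]$ be the last time of contact.

In the thin case, $U(x',x_n,t)\le U(x',0,t)$. To see this, compare $U$ in the cap
$B_1\cap\{x_n>\lambda\}$, $\lambda>0$, with its reflection $U(x',2\lambda-x_n,t)$. The first is
caloric in the cap, the second is supercaloric and nonnegative, and they agree on
$\{x_n=\lambda\}$. Their initial values are ordered by the same comparison for $\phi$. So
$U(x',2\lambda,t)\le U(x',0,t)$. It follows that $u_{x_nx_n}\le0$ on $S$ for $t>T$.

For $t>T$ we have $\Delta u=f+u_t\ge1$. In both cases, therefore, the restriction of
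$u(\cdot,t)$ to $S$ is radial and has Laplacian at least $1$ within $S$. So
$u(x,t)\ge|x|^2/(2k)$ on $S$. Letting $t\downarrow T$, we get the same bound at time $T$. The
contact at time $T$ can then occur only at the origin, and $u(0,T)=0$.

For $t>0$, the complement of the coincidence set in $B_1$ is connected. This is clear in the
thin case. In the thick case $u(\cdot,t)$ is radial and subharmonic, so its zero set is a
concentric closed ball or is empty. Outside $\Lambda$ the function $u_t$ is nonnegative and
caloric, and it equals $1$ on $\partial B_1$. By the strong maximum principle it is positive
there. Thus (\ref{ext}) holds at $(0,T)$ after a translation and a rescaling, and Theorem
\ref{rates} applies.
\end{proof}

The initial value in this example is not smooth. This plays no role in the comparison with
\cite[Theorem 3.9]{ACM}. The argument given there is local, and it uses the initial value only
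through bounds on $u_t$ and $(u_{tt})^-$, which hold near $(0,T)$ by Theorem \ref{qc}.

\end{document}
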